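\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathtools, bm, a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bi}{{\bm i}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\be}{{\bm e}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\init}{\mathrm{in}}

\title[Newton--Okounkov bodies and effective cones]{Newton--Okounkov bodies of flag varieties and effective cones of blow-ups}
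\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A reduced word for the longest element of a Weyl group, together with a subset of its positions, determines a flag of translated Schubert varieties. For one particular word of type $A$, the associated Newton--Okounkov bodies are the marked chain-order polytopes, and for the empty subset they are polytopes for every word. We prove that polytopes are the exception: for almost all words and subsets in type $A$, no ample line bundle has a semialgebraic Newton--Okounkov body. More precisely, the pseudo-effective cone of any projective space blown up at any number of very general points can be read off from a face of these bodies. For Grassmannians, we also place the body of the fully translated flag between the stable set polytope and the clique polytope of a graph. This determines the body, and gives a toric degeneration, whenever the graph is perfect.
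\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Newton--Okounkov bodies record the asymptotic orders of vanishing of sections of a line bundle along a flag of subvarieties. They go back to Okounkov \cite{Oko}, and their general theory is due to Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}. When the semigroup of vanishing orders is finitely generated, the body is a rational polytope, and one obtains a toric degeneration \cite{And} and an integrable system \cite{HK}. For flag varieties, valuations of Lie-theoretic origin have produced many polytopes of representation theory:
\begin{enumerate}
\item[(i)] Gelfand--Tsetlin polytopes \cite{Oko} and string polytopes \cite{Kav},
\item[(ii)] Nakashima--Zelevinsky polytopes \cite{FN, FO},
\item[(iii)] Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes \cite{FeFL2, Kir},
\item[(iv)] marked chain-order polytopes \cite{Fuj}.
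\end{enumerate}
String polytopes and Nakashima--Zelevinsky polytopes exist for every reduced word. The geometric constructions of (iii) and (iv) also make sense for every reduced word, but they were carried out for a single one. This paper is about the other words.

Let $G$ be a simply-connected semisimple complex algebraic group, and $\bi = (i_1, \ldots, i_N)$ a reduced word for the longest element $w_0$ of its Weyl group. Choose a partition $\{1, \ldots, N\} = \cC \sqcup \cO$. Let $u_\ell$ be the standard lift of $s_{i_\ell}$ for $\ell \in \cC$, and the identity for $\ell \in \cO$. Writing $X(w)$ for the Schubert variety of $w$ and $w_{\geq \ell} \coloneqq s_{i_\ell} \cdots s_{i_N}$, we obtain a flag
\begin{equation}\label{eq:flag}
G/B = X(w_{\geq 1}) \supsetneq u_1 X(w_{\geq 2}) \supsetneq u_1 u_2 X(w_{\geq 3}) \supsetneq \cdots \supsetneq u_1 \cdots u_N B/B.
\end{equation}
For a dominant weight $\lambda$, let $\Delta_{\bi, \cC}(\lambda)$ be the Newton--Okounkov body of the line bundle $\mathcal{L}_\lambda$ with respect to \eqref{eq:flag}. When $\cO = \emptyset$, we write $\Delta_{\bi}(\lambda)$.

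For $\cC = \emptyset$ and any $\bi$, Fujita--Oya \cite{FO} proved that this body is a Nakashima--Zelevinsky polytope. For the word $\bi_A = (1, 2, 1, 3, 2, 1, \ldots)$ of type $A$, Kiritchenko \cite{Kir} identified $\Delta_{\bi_A}(\lambda)$ with the FFLV polytope, extending an example of Anderson \cite{And}. Fujita \cite{Fuj} then showed that all $2^N$ bodies $\Delta_{\bi_A, \cC}(\lambda)$ are marked chain-order polytopes. He also observed that the parallel construction with highest terms gives polytopes for every $\bi$ and every $\cC$. It is therefore natural to look for chain-order polytopes attached to arbitrary reduced words. We show that \eqref{eq:flag} almost never provides them, and that computing its Newton--Okounkov bodies includes a classical interpolation problem.

Let $Z_{r,s}$ be the blow-up of $\PP^r$ at $s$ very general points, and $\overline{\Eff}(Z_{r,s})$ its pseudo-effective cone. We call a cone a \emph{shadow} of a convex body $\Delta$ if it is the closed cone generated by the image of a face of $\Delta$ under an affine map. Our main result is as follows.

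\begin{thmA}[Theorem \ref{t:main}]
Let $r \geq 2$, $s \geq 1$, and $G = SL_{2s+r+4}(\C)$. There is an explicit reduced word $\bi_{r,s}$ for $w_0$ such that $\overline{\Eff}(Z_{r,s})$ is a shadow of $\Delta_{\bi_{r,s}}(\lambda)$ for every regular dominant weight $\lambda$, and also for the fundamental weight $\lambda = \varpi_{s+3}$.
\end{thmA}

The cone $\overline{\Eff}(Z_{2,9})$ is not semialgebraic. We prove that shadows pass from a word to any longer word in which it occurs as a pattern inside $\cC$. Together with the pattern theorem of Angel--Gorin--Holroyd \cite{AGH}, this gives the following.

\begin{thmB}[Theorem \ref{t:typical}]
There is a constant $\epsilon > 0$ with the following property. For $G = SL_n(\C)$ with $n$ large, and for all but a proportion at most $e^{-\epsilon n}$ of the pairs $(\bi, \cC)$, the body $\Delta_{\bi, \cC}(\lambda)$ is not semialgebraic for any regular dominant weight $\lambda$. In particular, it is not a polytope, and the value semigroup is not finitely generated. The same holds for all but a proportion at most $e^{-\epsilon n}$ of the words $\bi$, simultaneously for all partitions with $|\cO| < \epsilon n^2$.
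\end{thmB}

Non-polyhedral Newton--Okounkov bodies were found in \cite{LM}, and K\"uronya--Lozovanu--Maclean \cite{KLM} found one on $\PP^2 \times \PP^2$ by choosing a flag through an abelian surface. In contrast, every member of \eqref{eq:flag} is a torus-stable translate of a Schubert variety. The use of very general points as a source of infinite generation is due to Nagata \cite{Nag1}.

The inequality behind Theorem 1 also explains why chain polytopes appear for $\bi_A$. To a reduced word $\bi$ for $SL_n(\C)$ and $1 \leq k < n$, we attach a graph $\Gamma_{\bi,k}$ with $k(n-k)$ vertices. Let $\mathrm{STAB}$ denote the convex hull of the stable sets of a graph, and $\mathrm{QSTAB}$ the polytope defined by its clique inequalities.

\begin{thmC}[Theorem \ref{t:sandwich}]
For every $\bi$ and $k$, we have
\[\mathrm{STAB}(\Gamma_{\bi,k}) \subseteq \Delta_{\bi}(\varpi_k) \subseteq \mathrm{QSTAB}(\Gamma_{\bi,k}).\]
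If $\Gamma_{\bi,k}$ is perfect, then the three sets coincide, and the Grassmannian $\mathrm{Gr}(k,n)$ degenerates to the normal toric variety of this polytope.
\end{thmC}

For $\bi_A$, the graph is a comparability graph, and Theorem 3 recovers the Grassmannian case of \cite{Kir}. We do not classify the words that give polytopes, and we do not determine the smallest rank in which a non-polytope occurs.

Sections 2 and 3 collect the facts we need on flag varieties and on blow-ups. Section 4 describes the Newton--Okounkov bodies in matrix coordinates and proves the basic inequality. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6.

\section{Basic definitions on flag varieties}

Fix a Borel subgroup $B \subseteq G$ and a maximal torus in it. Let $I$ be the Dynkin diagram, $W$ the Weyl group, and $e_i, f_i, h_i$, $i \in I$, Chevalley generators. The simple roots and fundamental weights are denoted by $\alpha_i$ and $\varpi_i$, and the sets of dominant and regular dominant weights by $P_+$ and $P_{++}$. Write $\mathfrak{b}$ for the Lie algebra of $B$, and $\mathfrak{n}^-$ for the Lie algebra generated by the $f_i$. The irreducible module $V(\lambda)$ with highest weight vector $v_\lambda$ has the presentation
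\begin{equation}\label{eq:presentation}
V(\lambda) \simeq U(\mathfrak{n}^-) \Big/ \sum_{i \in I} U(\mathfrak{n}^-) f_i^{\langle \lambda, h_i \rangle + 1};
\end{equation}
see \cite[Section 21.4]{Hum}. For $w \in W$, let $v_{w\lambda}$ be an extremal vector of weight $w\lambda$. The Demazure module $V_w(\lambda) \coloneqq U(\mathfrak{b}) v_{w\lambda}$ is spanned by the vectors $g v_\lambda$ with $gB \in X(w)$, and its dual is $H^0(X(w), \mathcal{L}_\lambda)$; see \cite[Chapter II.14]{Jan}.

It is convenient to allow a reduced word $\bi = (i_1, \ldots, i_N)$ for an arbitrary $w \in W$. Given $\cC \subseteq \{1, \ldots, N\}$, put $u_\ell \coloneqq \exp(f_{i_\ell}) \exp(-e_{i_\ell}) \exp(f_{i_\ell})$ for $\ell \in \cC$ and $u_\ell \coloneqq 1$ otherwise. Following \cite[Section 5.2]{Fuj}, set
\[\Omega_{\bi, \cC}({\bm t}) \coloneqq u_1 \exp(t_1 f_{i_1}) \cdots u_N \exp(t_N f_{i_N}).\]
This is an affine chart of the Bott--Samelson resolution, so it induces a birational morphism $\C^N \to X(w)$. The members of \eqref{eq:flag} correspond to the subspaces $t_1 = \cdots = t_\ell = 0$.

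\section{Effective cones of blow-ups}\label{s:blowup}

Fix $r \geq 2$ and $s \geq 1$. The Picard group of $Z_{r,s}$ has a basis consisting of the hyperplane class $H$ and the exceptional classes $E_1, \ldots, E_s$. Let $\Eff(Z_{r,s})$ be the monoid of effective classes. It generates the closed cone $\overline{\Eff}(Z_{r,s})$.

Let $z_i = (z_{i,0}, \ldots, z_{i,r})$, $1 \leq i \leq s$, and $\xi = (\xi_0, \ldots, \xi_r)$ be vectors of indeterminates, and put $K \coloneqq \C(z_1, \ldots, z_s)$. The ideal $I_i(\xi) \subseteq K[\xi]$ of the point $z_i \in \PP^r(K)$ is generated by the $2 \times 2$ minors of the matrix with rows $z_i$ and $\xi$. We put $I_i(\xi)^m \coloneqq K[\xi]$ for $m \leq 0$. A form $h$ lies in $I_i(\xi)^m$ if and only if $h(z_i + \varepsilon \xi)$ vanishes to order at least $m$ at $\varepsilon = 0$.

\begin{lem}\label{l:generic}
The class $dH - \sum_i m_i E_i$ is effective if and only if $\bigcap_i I_i(\xi)^{m_i}$ contains a nonzero form of degree $d$.
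\end{lem}

\begin{proof}
The multiplicity conditions on a form of degree $d$ are linear equations whose coefficients are polynomials in $z_1, \ldots, z_s$. There are countably many such systems. At very general points, each has the same rank as over $K$.
\end{proof}

\begin{defi}
Let $\Delta$ be a compact convex set. A \emph{shadow} of $\Delta$ is a cone of the form $\overline{\R_{\geq 0}\, \pi(F)}$, where $F$ is a face of $\Delta$ and $\pi$ is an affine map.
\end{defi}

\begin{lem}\label{l:shadow}
Let $\Delta$ be a compact convex set.
\begin{enumerate}
\item[{\rm (1)}] If $\Delta'$ is a linear image of a face of $\Delta$, then every shadow of $\Delta'$ is a shadow of $\Delta$.
\item[{\rm (2)}] If $\overline{\Eff}(Z_{2,9})$ is a shadow of $\Delta$, then $\Delta$ is not semialgebraic.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because preimages of faces under linear maps, and faces of faces, are faces.

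A face of $\Delta$ is the intersection of $\Delta$ with an affine subspace. By the Tarski--Seidenberg theorem, every shadow of a semialgebraic set is therefore semialgebraic. The surface $Z_{2,9}$ has infinitely many $(-1)$-curves \cite{Nag2}. They span distinct extremal rays of $\overline{\Eff}(Z_{2,9})$ on which the canonical class is negative. By the cone theorem \cite[Theorem 1.24]{KM}, there are only countably many extremal rays with this property. If the cone were semialgebraic, the unit vectors on these rays would form a countably infinite semialgebraic set, which is impossible. This proves (2).
\end{proof}

\section{Newton--Okounkov bodies}

\subsection{Lowest term valuations}

Order $\Z^N$ lexicographically, the first coordinate being the most significant. For a nonzero $f \in \C[t_1, \ldots, t_N]$, let $\nu(f)$ be the smallest exponent vector occurring in $f$. For $\lambda \in P_+$, define
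\begin{align*}
R_{\bi,\cC}(\lambda) &\coloneqq \{\sigma(\Omega_{\bi,\cC}({\bm t}) v_\lambda) \mid \sigma \in V(\lambda)^\ast\} \subseteq \C[t_1, \ldots, t_N],\\
S_{\bi,\cC}(\lambda) &\coloneqq \nu(R_{\bi,\cC}(\lambda) \setminus \{0\}), \qquad
\Delta_{\bi,\cC}(\lambda) \coloneqq \overline{\bigcup\nolimits_{\kappa \geq 1} \kappa^{-1} S_{\bi,\cC}(\kappa\lambda)}.
\end{align*}
The set $\Delta_{\bi,\cC}(\lambda)$ is compact and convex. It is the Newton--Okounkov body of $(X(w), \mathcal{L}_\lambda)$ for the valuation $\nu$, normalized by a section that does not vanish at ${\bm t} = 0$, as in \cite[Section 5.2]{Fuj}. The \emph{value semigroup} is $\bigcup_{\kappa \geq 1} \{\kappa\} \times S_{\bi,\cC}(\kappa\lambda)$. If it is finitely generated, then $\Delta_{\bi,\cC}(\lambda)$ is a polytope. The embedding $V(\lambda + \mu) \subseteq V(\lambda) \otimes V(\mu)$ gives
\begin{equation}\label{eq:additive}
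R_{\bi,\cC}(\lambda) R_{\bi,\cC}(\mu) \subseteq R_{\bi,\cC}(\lambda + \mu), \qquad S_{\bi,\cC}(\lambda) + S_{\bi,\cC}(\mu) \subseteq S_{\bi,\cC}(\lambda + \mu).
\end{equation}
We omit $\cC$ from the notation when $\cC = \{1, \ldots, N\}$.

\subsection{Matrix coordinates}\label{ss:coordinates}

In the rest of this section, $G = SL_n(\C)$, the word $\bi$ is a reduced word for $w_0$, and $\cC = \{1, \ldots, N\}$. Identify the positive root $\varepsilon_p - \varepsilon_q$ with the pair $(p,q)$, where $p < q$, and let $F_{(p,q)}$ be the matrix unit in position $(q,p)$. Set $\beta_\ell \coloneqq s_{i_N} \cdots s_{i_{\ell+1}} \alpha_{i_\ell}$, and order the positive roots by
\[\beta_1 \prec \beta_2 \prec \cdots \prec \beta_N.\]
The words ``first'', ``earlier'' and ``later'' refer to $\prec$. We index the coordinates and the standard basis vectors $\be_\ell$ of $\Z^N$ by positions or by roots interchangeably.

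Since $\beta_\ell = s_{n-i_1} \cdots s_{n-i_{\ell-1}} \alpha_{n-i_\ell}$, the order has the following description. Start with the sequence $1, 2, \ldots, n$, and at step $\ell$ exchange the entries in places $n - i_\ell$ and $n - i_\ell + 1$. Then $\beta_\ell$ is the pair of entries exchanged. Conversely, every way of reversing the sequence by exchanges of adjacent increasing pairs comes from a reduced word for $w_0$.

The height of $w_{\geq \ell+1} \beta$ is a linear function of $\beta$, and
\begin{equation}\label{eq:separate}
\text{it is positive on } \beta_1, \ldots, \beta_\ell \text{ and negative on } \beta_{\ell+1}, \ldots, \beta_N.
\end{equation}
Hence, if $\beta_\ell$ is a sum of two or more positive roots, then one of them is earlier than $\beta_\ell$. In other words,
\begin{equation}\label{eq:convex}
\bb \in \Z_{\geq 0}^N \setminus \{\be_\ell\} \ \text{ and } \ \sum\nolimits_\beta b_\beta \beta = \beta_\ell \quad \Longrightarrow \quad \bb > \be_\ell.
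\end{equation}

Move all the $u_\ell$ in $\Omega_{\bi}({\bm t})$ to the left. After changing the signs of some $t_\ell$, which does not affect $\nu$, we obtain
\begin{equation}\label{eq:pbw}
R_{\bi}(\lambda) = \{\sigma(y({\bm t}) v_\lambda) \mid \sigma \in V(\lambda)^\ast\}, \qquad y({\bm t}) \coloneqq \exp(t_1 F_{\beta_1}) \cdots \exp(t_N F_{\beta_N}).
\end{equation}
This space is graded by the root lattice, with $t_\ell$ of degree $\beta_\ell$. The next lemma is a standard property of essential monomials (cf.\ \cite{FaFL, FeFL2}).

\begin{lem}\label{l:down}
If $\ba \in \Z_{\geq 0}^N$ and $\ba + \be_\ell \in S_{\bi}(\lambda)$, then $\ba \in S_{\bi}(\lambda)$.
\end{lem}

\begin{proof}
Write $F^{\ba} \coloneqq F_{\beta_1}^{a_1} \cdots F_{\beta_N}^{a_N}$. By \eqref{eq:pbw}, we have $\ba \notin S_{\bi}(\lambda)$ if and only if $F^{\ba} v_\lambda$ is a linear combination of the $F^{\bb} v_\lambda$ with $\bb < \ba$. By \eqref{eq:convex}, replacing two root vectors in a product by their commutator lowers the exponent vector. So $F_{\beta_\ell} F^{\bb}$ equals $F^{\bb + \be_\ell}$ plus a combination of lower monomials. Applying $F_{\beta_\ell}$ to a relation for $\ba$ therefore gives a relation for $\ba + \be_\ell$.
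\end{proof}

Fix $1 \leq k < n$. A \emph{cell} is a root $(p,q)$ with $p \leq k < q$; it lies in \emph{row} $p$ and \emph{column} $q$. There is a unique factorization
\[y({\bm t}) = \begin{pmatrix} 1_k & 0 \\ X^T & 1_{n-k} \end{pmatrix} L,\]
where $L$ is block diagonal and lower unitriangular, and $X = (x_c)$ is a matrix indexed by the cells. For a root $(p,q)$ that is not a cell, let $x_{(p,q)}$ be the $(q,p)$-entry of $L$. The $x_\beta$ are coordinates on the lower unitriangular group. We write $\theta \coloneqq (1,n)$ for the highest root, and $|\lambda| \coloneqq \sum_i \langle \lambda, h_i \rangle$.

\begin{lem}\label{l:coordinates}
The following hold.
\begin{enumerate}
\item[{\rm (1)}] The value $\nu(f)$ is the smallest exponent vector of $f$ as a polynomial in $x_{\beta_1}, \ldots, x_{\beta_N}$.
\item[{\rm (2)}] The space $R_{\bi}(\varpi_k)$ is spanned by the minors of $X$ of all sizes, including $1$. Moreover, $R_{\bi}(M\varpi_k) \subseteq \C[X]$ for all $M \geq 0$.
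\item[{\rm (3)}] We have $|\lambda| \be_\theta \in S_{\bi}(\lambda)$ for all $\lambda \in P_+$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $x_{\beta_\ell}$ is homogeneous of degree $\beta_\ell$ and has linear term $t_\ell$. Thus $\nu(x_{\beta_\ell}) = \be_\ell$ by \eqref{eq:convex}, which gives (1). Part (2) holds because $L$ fixes $v_{M\varpi_k}$ and $V(\varpi_k) = \bigwedge^k \C^n$. Since $\theta$ is a cell for every $k$, we get $\be_\theta \in S_{\bi}(\varpi_k)$ for every $k$. Now (3) follows from \eqref{eq:additive}.
\end{proof}

\subsection{Degrees along matrices of rank one}

A \emph{rectangle} is the product $Q$ of a set of rows and a set of columns, which need not be intervals. For $0 \neq f \in \C[X]$, define
\[\deg_Q f \coloneqq \deg_\tau f(X + \tau\, u v^T),\]
where $u$ and $v$ are vectors of indeterminates supported on the rows and on the columns of $Q$, respectively. Three properties are immediate:
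\begin{enumerate}
\item[(a)] $\deg_Q (fg) = \deg_Q f + \deg_Q g$;
\item[(b)] $\deg_{Q'} f \leq \deg_Q f$ if $Q' \subseteq Q$;
\item[(c)] if $f$ is expanded in some variables outside $Q$, then each nonzero coefficient $g$ satisfies $\deg_Q g \leq \deg_Q f$.
\end{enumerate}
For $f \in R_{\bi}(\lambda)$, let $f|_X \in \C[X]$ be its restriction to $L = 1$.

\begin{lem}\label{l:degree}
If $f \in R_{\bi}(\lambda)$ and $f|_X \neq 0$, then $\deg_Q (f|_X) \leq |\lambda|$ for every rectangle $Q$.
\end{lem}

\begin{proof}
Take nonzero complex vectors $u$ and $v$. Replacing $X$ by $X + \tau uv^T$ multiplies the group element by $\exp(\tau E)$, where $E$ is nilpotent of rank one. Such an $E$ is conjugate to $F_\theta$. All weights $\gamma$ of $V(\lambda)$ satisfy $|\langle \gamma, \theta^\vee \rangle| \leq |\lambda|$, so $E^{|\lambda|+1}$ annihilates $V(\lambda)$.
\end{proof}

Let $0 \neq f \in \C[X]$ and $\ba \coloneqq \nu(f)$. For a cell $c$, expand $f$ in the variables earlier than $c$, and let $f_{\succeq c}$ be the coefficient of $\prod_{c' \prec c} x_{c'}^{a_{c'}}$. Define $f_{\succ c}$ in the same way using all $c' \preceq c$. These polynomials are nonzero, and $x_c^{a_c}$ divides $f_{\succeq c}$ by the minimality of $\ba$. The following is our basic inequality.

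\begin{lem}\label{l:basic}
Let $Q_1 \supseteq \cdots \supseteq Q_b \supseteq Q$ be rectangles, where $Q$ may be empty. Let $c_j$ be the first cell of $Q_j$, and assume that $c_1 \prec \cdots \prec c_b$. If $c \succeq c_b$ is earlier than all cells of $Q$, then
\[a_{c_1} + \cdots + a_{c_b} + \deg_Q f_{\succ c} \leq \deg_{Q_1} f.\]
\end{lem}

\begin{proof}
By (c), we have $\deg_{Q_1} f \geq \deg_{Q_1} f_{\succeq c_1}$. Write $f_{\succeq c_j} = x_{c_j}^{a_{c_j}} g_j$. For $j < b$, the polynomial $f_{\succeq c_{j+1}}$ is a coefficient of $g_j$ with respect to variables earlier than $c_{j+1}$, and these lie outside $Q_{j+1}$. Hence (a), (b) and (c) give
\[\deg_{Q_j} f_{\succeq c_j} = a_{c_j} + \deg_{Q_j} g_j \geq a_{c_j} + \deg_{Q_{j+1}} f_{\succeq c_{j+1}}.\]
In the same way, $\deg_{Q_b} f_{\succeq c_b} \geq a_{c_b} + \deg_Q f_{\succ c}$. Combining these inequalities proves the lemma.
\end{proof}

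\section{Main result}

Section \ref{ss:statement} states the main theorem and a result on patterns, and derives their consequences. The two proofs occupy Sections \ref{ss:proof} and \ref{ss:pattern}.

\subsection{Statement and applications}\label{ss:statement}

\begin{thm}\label{t:main}
Let $r \geq 2$, $s \geq 1$, and $G = SL_n(\C)$ with $n = 2s+r+4$. Let $\bi_{r,s}$ be the reduced word defined in Section \ref{ss:proof}. Then $\overline{\Eff}(Z_{r,s})$ is a shadow of $\Delta_{\bi_{r,s}}(\lambda)$ for every $\lambda \in P_+$ with $\langle \lambda, h_{s+3} \rangle > 0$.
\end{thm}

Now let $G$ be arbitrary. Let $J \subseteq I$ be a subdiagram of type $A_{m-1}$, identified with the Dynkin diagram of $SL_m(\C)$, and let $\bi'$ be a reduced word for the longest element of $\mathfrak{S}_m$. We say that $\bi'$ \emph{occurs} in a reduced word $\bi$ at positions $\ell_1 < \cdots < \ell_{N'}$ if $(i_{\ell_1}, \ldots, i_{\ell_{N'}}) = \bi'$, and no other letter between positions $\ell_1$ and $\ell_{N'}$ belongs to $J$ or is adjacent to $J$.

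\begin{prop}\label{p:pattern}
Suppose that $\bi'$ occurs in $\bi$ at positions that all belong to $\cC$. For every $\lambda \in P_{++}$, there is a regular dominant weight $\mu$ of $SL_m(\C)$ such that $\Delta_{\bi'}(\mu)$ is a linear image of a face of $\Delta_{\bi,\cC}(\lambda)$.
\end{prop}

\begin{cor}\label{c:classical}
The Newton--Okounkov body $\Delta_{\bi_{2,9}}(\varpi_{12})$ of $\mathrm{Gr}(12,24)$ is not semialgebraic. If $G$ is simple of classical type and of rank at least $24$, then there is a reduced word $\bi$ for $w_0$ such that $\Delta_{\bi}(\lambda)$ is not semialgebraic for any $\lambda \in P_{++}$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{t:main} and Lemma \ref{l:shadow}. For the second, choose a subdiagram of type $A_{23}$, extend $\bi_{2,9}$ to a reduced word for $w_0$, and apply Proposition \ref{p:pattern} as well.
\end{proof}

\begin{thm}\label{t:typical}
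Fix $r \geq 2$ and $s \geq 1$. Call a pair $(\bi, \cC)$ for $G = SL_n(\C)$ \emph{wild} if $\overline{\Eff}(Z_{r,s})$ is a shadow of $\Delta_{\bi,\cC}(\lambda)$ for every $\lambda \in P_{++}$. There is $\epsilon > 0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[{\rm (1)}] For all but a proportion at most $e^{-\epsilon n}$ of the reduced words $\bi$ for $w_0$, every pair $(\bi, \cC)$ with $N - |\cC| < \epsilon n^2$ is wild.
\item[{\rm (2)}] All but a proportion at most $e^{-\epsilon n}$ of the pairs $(\bi, \cC)$ are wild.
\end{enumerate}
For $(r,s) = (2,9)$, the bodies $\Delta_{\bi,\cC}(\lambda)$, $\lambda \in P_{++}$, of a wild pair are not semialgebraic.
\end{thm}

\begin{proof}
We apply \cite[Theorem 1.1]{AGH} to the fixed word $\bi_{r,s}$, whose length we denote by $N'$. It provides $\epsilon_1, \epsilon_2 > 0$ such that, with probability at least $1 - e^{-\epsilon_2 n}$, a uniformly random reduced word for $w_0 \in \mathfrak{S}_n$ has at least $\epsilon_1 n^2$ occurrences of $\bi_{r,s}$ at pairwise disjoint sets of positions. If one of these sets lies in $\cC$, then $(\bi, \cC)$ is wild by Theorem \ref{t:main}, Proposition \ref{p:pattern} and Lemma \ref{l:shadow} (1). This always happens when $N - |\cC| < \epsilon_1 n^2$. For a uniformly random $\cC$, it fails with probability at most $(1 - 2^{-N'})^{\epsilon_1 n^2}$. This proves (1) and (2). The last statement is Lemma \ref{l:shadow} (2).
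\end{proof}

\begin{rem}
By the proof of Lemma \ref{l:down}, the set $S_{\bi}(\lambda)$ consists of the essential exponents of \cite{FaFL} for the PBW basis attached to $\bi$ and the lexicographic order. Finite generation of essential monoids was conjectured there; see also \cite[Conjecture 1]{FFGW}. Theorem \ref{t:typical} (1) shows that it fails for almost every convex order of type $A$.
\end{rem}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

Put $n \coloneqq 2s+r+4$ and $k \coloneqq s+3$. We give names to the rows and columns as follows:
\[(1, 2, \ldots, k) = (z_0, \eta, \xi, z_1, \ldots, z_s), \qquad (n, n-1, \ldots, k+1) = (b_1, \ldots, b_s, q_0, \ldots, q_r).\]
As explained in Section \ref{ss:coordinates}, a reduced word is the same as a way of reversing $1, \ldots, n$. Define $\bi = \bi_{r,s}$ by the following procedure.
\begin{enumerate}
\item Reverse the columns, in any fixed way, and move $z_0$ to the right of all other rows.
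\item For $i = 1, \ldots, s$ in turn, move $z_i$ to the left past $z_1, \ldots, z_{i-1}$, and then move $b_i$ to the left past all rows.
\item Move $\eta$ to the right past $\xi, z_s, \ldots, z_1$, and then move $\xi$ to the right past $z_s, \ldots, z_1$.
\item For $j = 0, \ldots, r$ in turn, move $q_j$ to the left past all rows.
\end{enumerate}
Each exchange is of an adjacent increasing pair, and the final sequence is $n, \ldots, 1$. When $b_i$ moves, the rows stand in the order $\eta, \xi, z_i, \ldots, z_1, z_{i+1}, \ldots, z_s, z_0$. Hence the cells are ordered column by column, in the order $b_1, \ldots, b_s, q_0, \ldots, q_r$. Within a column, the rows come in the following order:
\begin{equation}\label{eq:order}
\begin{aligned}
&\text{column } b_i: && z_0 \prec (\text{the rows } z_{i'} \text{ with } i' \neq 0, i) \prec z_i \prec \xi \prec \eta,\\
&\text{column } q_j: && z_0 \prec \eta \prec \xi \prec z_1 \prec \cdots \prec z_s.
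\end{aligned}
\end{equation}
In particular, the first cell is $(z_0, b_1) = \theta$.

Put $c_i \coloneqq (z_i, b_i)$. Let $Y$ be the submatrix of $X$ with rows $\eta, \xi, z_1, \ldots, z_s$ and columns $q_0, \ldots, q_r$. In accordance with Section \ref{s:blowup}, we denote its entries, and the corresponding cells, by $\eta_j$, $\xi_j$ and $z_{i,j}$. The first cell of $Y$ is $\eta_0$. Set
\[T \coloneqq \{\theta, c_1, \ldots, c_s, \eta_0\} \cup \{\xi_j, z_{i,j} \mid 1 \leq i \leq s,\ 0 \leq j \leq r\}.\]
For $M \in \R$ and $\ba \in \R^T \subseteq \R^N$, define
\begin{equation}\label{eq:pi}
\begin{gathered}
d \coloneqq \sum_j a_{\xi_j}, \qquad e \coloneqq a_{\eta_0}, \qquad D_i \coloneqq \sum_j a_{z_{i,j}},\\
m_i \coloneqq d + e + D_i + a_\theta + a_{c_i} - M, \qquad \pi(M, \ba) \coloneqq dH - \sum_i m_i E_i.
\end{gathered}
\end{equation}
The map $\pi$ is linear in $(M, \ba)$. The next two lemmas show that it sends the values supported on $T$ exactly onto $\Eff(Z_{r,s})$.

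\begin{lem}\label{l:upper}
If $\lambda \in P_+$ and $\ba \in S_{\bi}(\lambda) \cap \Z^T$, then $\pi(|\lambda|, \ba) \in \Eff(Z_{r,s})$.
\end{lem}

\begin{proof}
Choose an element of $R_{\bi}(\lambda)$ with value $\ba$ that is homogeneous for the root lattice grading, and let $f$ be its restriction to $L = 1$. Since $\ba$ is supported on cells, we have $f \neq 0$ and $\nu(f) = \ba$. Moreover, $f$ is homogeneous in each row of $X$.

Let $c$ be the last cell of column $b_s$. Let $g \in \C[Y]$ be obtained from $f_{\succ c}$ by setting the variables in row $z_0$ equal to zero. The lowest monomial of $f_{\succ c}$ does not involve these variables, so it is also the lowest monomial of $g$. Therefore $g$ is homogeneous of degrees $e$, $d$ and $D_i$ in the rows $\eta$, $\xi$ and $z_i$. Since $\eta_0$ is the first variable of $Y$, the polynomial $g$ is divisible by $\eta_0^e$. It follows that
\[g = \eta_0^e\, h(\xi, z_1, \ldots, z_s)\]
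for a nonzero polynomial $h$.

Fix $i$, and consider the rectangles
\[Q_1 \coloneqq \{\text{all cells}\}, \quad Q_2 \coloneqq \{z_i, \xi, \eta\} \times \{b_i, q_0, \ldots, q_r\}, \quad Q \coloneqq \{z_i, \xi, \eta\} \times \{q_0, \ldots, q_r\}.\]
By \eqref{eq:order}, the first cells of $Q_1$ and $Q_2$ are $\theta$ and $c_i$. Lemmas \ref{l:degree} and \ref{l:basic}, together with property (c), give $a_\theta + a_{c_i} + \deg_Q g \leq |\lambda|$. Since $\deg_Q g = e + \deg_Q h$, this says that
\[\deg_Q h \leq d + D_i - m_i.\]
Displaying only the arguments $\xi$ and $z_i$, we have by homogeneity
\[h(\xi + \tau v, z_i + \tau v) = \tau^{d + D_i}\, h(v + \tau^{-1}\xi, v + \tau^{-1} z_i).\]
Hence $h(v + \varepsilon\xi, v + \varepsilon z_i)$ vanishes to order at least $m_i$ at $\varepsilon = 0$. Setting $z_i = 0$ and then renaming $v$ as $z_i$, we see that $h \in I_i(\xi)^{m_i}$. This holds for all $i$, so Lemma \ref{l:generic} applies.
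\end{proof}

For the converse, the difficulty is that $\bigcap_i I_i(\xi)^{m_i}$ is usually larger than $\prod_i I_i(\xi)^{m_i}$, so its elements cannot be expressed through minors in a way that exhibits all the multiplicities. The extra row $\eta$ removes this difficulty.

\begin{lem}\label{l:lower}
Every class in $\Eff(Z_{r,s})$ equals $\pi(M, \ba)$ for some $M \geq 0$ and $\ba \in S_{\bi}(M\varpi_k) \cap \Z^T$.
\end{lem}

\begin{proof}
For $0 \neq f \in \C[X]$, let $\init(f)$ be the sum of those terms of $f$ whose exponent vector on the columns $b_1, \ldots, b_s$ is smallest. The map $\init$ is multiplicative, and $\nu(f) = \nu(\init(f))$. Consider the following minors of $X$:
\begin{itemize}
\item $B_i$, with rows $z_{i'}$ and columns $b_{i'}$ for $i' \in \{1, \ldots, s\} \setminus \{i\}$;
\item $B_{i,j}$, obtained from $B_i$ by adding the row $z_i$ and the column $q_j$.
\end{itemize}
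A term of a minor uses one cell from each column. By \eqref{eq:order}, the cell $c_{i'}$ is the last one of column $b_{i'}$ among the rows $z_1, \ldots, z_s$. So, with a suitable choice of signs,
\begin{equation}\label{eq:border}
\init(B_i) = \prod_{i' \neq i} x_{c_{i'}}, \qquad \init(B_{i,j}) = z_{i,j} \prod_{i' \neq i} x_{c_{i'}}.
\end{equation}
In particular, $\pi(1, \nu(B_i)) = E_i$. By \eqref{eq:additive} and Lemma \ref{l:generic}, it remains to treat an effective class $dH - \sum_i m_i E_i$ with all $m_i \geq 0$.

Take a nonzero form $h \in \bigcap_i I_i(\xi)^{m_i}$ of degree $d$. The homogeneous ideal
\[\sum_{i=1}^s \prod_{i' \neq i} I_{i'}(\eta)^{m_{i'}} \subseteq K[\eta]\]
has no zero in $\PP^r(\overline{K})$, because the points $z_i$ are distinct. It therefore contains $\eta_0^e$ for some $e \geq 0$. Using $h \in I_i(\xi)^{m_i}$ on the $i$-th summand, we obtain
\[\eta_0^e\, h \in \prod_{i=1}^s \big(I_i(\xi) + I_i(\eta)\big)^{m_i} \subseteq K[\xi, \eta].\]
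Let $\mathfrak{a}_i \subseteq \C[Y]$ be the ideal generated by the $2 \times 2$ minors of $Y$ on the rows $z_i, \xi$ and on the rows $z_i, \eta$. After multiplying $h$ by a nonzero polynomial in the $z_{i,j}$, we may assume that $h \in \C[\xi, z_1, \ldots, z_s]$ and that
\[g \coloneqq \eta_0^e\, h \in \mathfrak{a}_1^{m_1} \cdots \mathfrak{a}_s^{m_s}.\]
This ideal is homogeneous in each row. Passing to a nonzero homogeneous component of $h$, we may also assume that $h$ is homogeneous of some degree $D_i$ in each $z_i$.

Thus $g = \sum_\alpha \gamma_\alpha P_\alpha P'_\alpha$ with $\gamma_\alpha \in \C$, where
\begin{itemize}
\item $P_\alpha$ is a product of exactly $m_i$ generators of $\mathfrak{a}_i$ for each $i$, and of a monomial in $\xi$ and $\eta$;
\item $P'_\alpha$ is a monomial in the $z_{i,j}$, of degree $D_i - m_i$ in each $z_i$.
\end{itemize}
Every generator of $\mathfrak{a}_i$ has degree one in $(\xi, \eta)$. So $P_\alpha$ is a product of exactly $d + e$ minors of $Y$, each of size one or two. Let $\widetilde{P}'_\alpha$ be obtained from $P'_\alpha$ by replacing each $z_{i,j}$ with $B_{i,j}$, and put
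\[f \coloneqq \sum_\alpha \gamma_\alpha P_\alpha \widetilde{P}'_\alpha, \qquad M \coloneqq d + e + \sum_i (D_i - m_i).\]
Each summand of $f$ is a multiple of a product of $M$ minors of $X$, so $f \in R_{\bi}(M\varpi_k)$. By \eqref{eq:border},
\[\init(P_\alpha \widetilde{P}'_\alpha) = P_\alpha P'_\alpha \prod_i x_{c_i}^{n_i}, \qquad n_i \coloneqq \sum_{i' \neq i} (D_{i'} - m_{i'}) = M - d - e - D_i + m_i.\]
The exponents $n_i$ do not depend on $\alpha$, and $g \neq 0$. Hence $f \neq 0$ and $\init(f) = \eta_0^e\, h \prod_i x_{c_i}^{n_i}$. It follows that $\ba \coloneqq \nu(f)$ is supported on $T$, with $a_\theta = 0$ and $a_{c_i} = n_i$. Now \eqref{eq:pi} gives $\pi(M, \ba) = dH - \sum_i m_i E_i$.
\end{proof}

We can now finish the proof of Theorem \ref{t:main}. Since $\Delta_{\bi}(\lambda) \subseteq \R_{\geq 0}^N$, the set
\[F \coloneqq \Delta_{\bi}(\lambda) \cap \R^T\]
is a face. By Lemma \ref{l:down}, the coordinate projection onto $\R^T$ maps each $S_{\bi}(\kappa\lambda)$ into itself. Hence $F$ is the closure of $\bigcup_\kappa \kappa^{-1}(S_{\bi}(\kappa\lambda) \cap \Z^T)$, and Lemma \ref{l:upper} gives $\pi(|\lambda|, F) \subseteq \overline{\Eff}(Z_{r,s})$.

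Conversely, write a nonzero effective class as $\pi(M, \ba)$ as in Lemma \ref{l:lower}. Then $M \geq 1$. The weight $M\lambda - M\varpi_k$ is dominant by assumption. So Lemma \ref{l:coordinates} (3) and \eqref{eq:additive} give
\[\ba' \coloneqq \ba + (M|\lambda| - M)\be_\theta \in S_{\bi}(M\lambda).\]
Thus $M^{-1}\ba' \in F$, and $M \pi(|\lambda|, M^{-1}\ba') = \pi(M, \ba)$ by \eqref{eq:pi}. The closed cone generated by $\pi(|\lambda|, F)$ is therefore $\overline{\Eff}(Z_{r,s})$. \qed

\begin{rem}
For $r = 2$ and $s \geq 10$, Nagata's inequality $\sum_i m_i \leq \sqrt{s}\, d$ for plane curves, conjectured in \cite{Nag1}, is equivalent through \eqref{eq:pi} to a single affine inequality on the face $F$. A proof of Nagata's conjecture has recently appeared \cite{OAI}; see \cite{Tev} for an exposition. We do not use it.
\end{rem}

\subsection{Proof of Proposition \ref{p:pattern}}\label{ss:pattern}

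We first remove the letters before the occurrence. Let $(\widehat{\bi}, \widehat{\cC})$ be obtained from $(\bi, \cC)$ by deleting the positions $1, \ldots, \ell_1 - 1$. If an element of $R_{\bi,\cC}(\kappa\lambda)$ is expanded in $t_1, \ldots, t_{\ell_1 - 1}$, then all its coefficients lie in $R_{\widehat{\bi},\widehat{\cC}}(\kappa\lambda)$. Every element of the latter space arises as a constant coefficient. Hence forgetting the first $\ell_1 - 1$ coordinates maps $S_{\bi,\cC}(\kappa\lambda)$ onto $S_{\widehat{\bi},\widehat{\cC}}(\kappa\lambda)$, and by compactness it maps $\Delta_{\bi,\cC}(\lambda)$ onto $\Delta_{\widehat{\bi},\widehat{\cC}}(\lambda)$. We may therefore assume that $\ell_1 = 1$.

Let $(\bi'', \cC'')$ be formed by the positions outside the occurrence, and write ${\bm t} = ({\bm t}', {\bm t}'')$ and $\ba = (\ba', \ba'')$ accordingly. The factors of $\Omega_{\bi,\cC}$ at the positions of $\bi''$ before $\ell_{N'}$ commute with the subgroup $SL_m(\C)$ attached to $J$. Hence
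\[\Omega_{\bi,\cC}({\bm t}) = \Omega_{\bi'}({\bm t}')\, \Omega_{\bi'',\cC''}({\bm t}''),\]
and the concatenation $\bi'\bi''$ is reduced. Let $w$ be the element with reduced word $\bi''$. Since $\bi'$ represents the longest element for $J$, we have $w^{-1}\alpha_j > 0$ for all $j \in J$. So $w\lambda$ restricts to a regular dominant weight $\mu$ of $SL_m(\C)$, and $v_{\kappa w\lambda}$ is a highest weight vector of weight $\kappa\mu$ for this subgroup.

Expand
\[\Omega_{\bi'',\cC''}({\bm t}'')\, v_{\kappa\lambda} = \sum_{\bb} ({\bm t}'')^{\bb}\, v_\kappa(\bb).\]
The vectors $v_\kappa(\bb)$ span $V_w(\kappa\lambda)$. Each lies in a weight space whose weight $\mathrm{wt}(\kappa, \bb)$ is a linear function of $(\kappa, \bb)$. Let $\delta(\kappa, \bb)$ be the height of $\mathrm{wt}(\kappa, \bb) - \kappa w\lambda$. It is linear in $(\kappa, \bb)$, and it is a nonnegative integer whenever $v_\kappa(\bb) \neq 0$.

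\begin{lem}\label{l:near}
The following hold for all $\kappa \geq 1$.
\begin{enumerate}
\item[{\rm (1)}] If $(\ba', \ba'') \in S_{\bi,\cC}(\kappa\lambda)$, then $\delta \coloneqq \delta(\kappa, \ba'') \geq 0$ and $\ba' \in S_{\bi'}((\kappa + 2\delta)\mu)$.
\item[{\rm (2)}] If $\ba' \in S_{\bi'}(\kappa\mu)$, then $(\ba', \ba'') \in S_{\bi,\cC}(\kappa\lambda)$ for some $\ba''$ with $\delta(\kappa, \ba'') = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\sigma(\Omega_{\bi,\cC}({\bm t}) v_{\kappa\lambda})$ has value $(\ba', \ba'')$, and put $v \coloneqq v_\kappa(\ba'')$. The coefficient of $({\bm t}'')^{\ba''}$ is $\sigma(\Omega_{\bi'}({\bm t}') v)$. It is nonzero and has value $\ba'$. In particular, $v \neq 0$ and $\delta \geq 0$.

The vector $v$ is a linear combination of vectors obtained from $v_{\kappa w\lambda}$ by applying $\delta$ of the generators $e_i$. Since $(\mathrm{ad}\, f_j)^3 e_i = 0$ for all $i$ and $j$, the Leibniz rule gives
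\[f_j^{\kappa \langle \mu, h_j \rangle + 2\delta + 1} v = 0 \qquad (j \in J).\]
As $\langle \mu, h_j \rangle \geq 1$, the presentation \eqref{eq:presentation} shows that the module generated by $v$ under the $f_j$, $j \in J$, is a quotient of the irreducible $SL_m(\C)$-module of highest weight $(\kappa + 2\delta)\mu$. By \eqref{eq:pbw}, we obtain $\sigma(\Omega_{\bi'}({\bm t}') v) \in R_{\bi'}((\kappa + 2\delta)\mu)$.

(2) Put $\Lambda \coloneqq \kappa w\lambda + \sum_{j \in J} \Z\alpha_j$. The vector $v_{\kappa w\lambda}$ is annihilated by the $e_j$, $j \in J$. By the PBW theorem, $\kappa w\lambda$ is therefore the only weight of $V_w(\kappa\lambda)$ in $\Lambda$. The sum of the weight spaces of $V(\kappa\lambda)$ with weights in $\Lambda$ is stable under $SL_m(\C)$, and so is the sum of the other weight spaces. Choose $\sigma \in V(\kappa\lambda)^\ast$ vanishing on the second sum such that $\sigma(\Omega_{\bi'}({\bm t}') v_{\kappa w\lambda})$ has value $\ba'$. Then
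\[\sigma(\Omega_{\bi,\cC}({\bm t}) v_{\kappa\lambda}) = \sigma(\Omega_{\bi'}({\bm t}') v_{\kappa w\lambda}) \cdot \psi({\bm t}''),\]
where $\psi$ is the coefficient of $v_{\kappa w\lambda}$ in $\Omega_{\bi'',\cC''}({\bm t}'') v_{\kappa\lambda}$. The polynomial $\psi$ is nonzero, and all its exponents $\bb$ satisfy $\delta(\kappa, \bb) = 0$. We take $\ba'' \coloneqq \nu(\psi)$.
\end{proof}

By Lemma \ref{l:near} (1), the affine function $\delta(1, \ba'')$ is nonnegative on $\Delta_{\bi,\cC}(\lambda)$, so its zero set is a face $F$. Dividing by $\kappa$ and passing to limits, the same statement gives
\[\ba' \in (1 + 2\delta(1, \ba''))\, \Delta_{\bi'}(\mu) \qquad \text{for all } (\ba', \ba'') \in \Delta_{\bi,\cC}(\lambda).\]
Hence the projection $(\ba', \ba'') \mapsto \ba'$ maps $F$ into $\Delta_{\bi'}(\mu)$. The image is compact, and it is dense by Lemma \ref{l:near} (2). So it equals $\Delta_{\bi'}(\mu)$. \qed

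\section{Stable set polytopes}

We return to the setting of Section \ref{ss:coordinates}, with $\bi$ and $k$ arbitrary, and give a sufficient condition for $\Delta_{\bi}(\varpi_k)$ to be a polytope.

\begin{defi}
The vertices of the graph $\Gamma_{\bi,k}$ are the cells. Two cells $c \prec c'$ are adjacent if $c$ is the first cell of the smallest rectangle containing both.
\end{defi}

In particular, two cells in the same row or column are adjacent. A set of vertices is \emph{stable} if no two of its elements are adjacent, and is a \emph{clique} if any two are adjacent. Let $\mathrm{STAB}(\Gamma_{\bi,k})$ be the convex hull of the indicator vectors of the stable sets. Let $\mathrm{QSTAB}(\Gamma_{\bi,k})$ be the set of nonnegative vectors, supported on the cells, whose sum over each clique is at most $1$. A graph is \emph{perfect} if the chromatic number of each induced subgraph equals its clique number.

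\begin{thm}\label{t:sandwich}
Let $\bi$ be a reduced word for $w_0 \in \mathfrak{S}_n$, let $1 \leq k < n$, and put $\Gamma \coloneqq \Gamma_{\bi,k}$.
\begin{enumerate}
\item[{\rm (1)}] The set $S_{\bi}(\varpi_k)$ consists of the indicator vectors of the stable sets of $\Gamma$, and
\[\mathrm{STAB}(\Gamma) \subseteq \Delta_{\bi}(\varpi_k) \subseteq \mathrm{QSTAB}(\Gamma).\]
\item[{\rm (2)}] If $\Gamma$ is perfect, then both inclusions are equalities. In this case, $S_{\bi}(M\varpi_k)$ is the set of lattice points of $M \cdot \mathrm{STAB}(\Gamma)$ for all $M$, the value semigroup is generated in degree one, and $\mathrm{Gr}(k,n)$ has a flat degeneration to the normal toric variety of $\mathrm{STAB}(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
The two diagonals of a $2 \times 2$ rectangle have the same sum of roots. By \eqref{eq:separate},
\begin{equation}\label{eq:square}
\text{the first two cells of a } 2 \times 2 \text{ rectangle never form a diagonal.}
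\end{equation}

Let $c_1 \prec \cdots \prec c_b$ be a clique, and let $Q_j$ be the smallest rectangle containing $c_j, \ldots, c_b$. By adjacency, $c_j$ is first in its row and in its column of $Q_j$. By \eqref{eq:square}, it is then the first cell of $Q_j$. Lemmas \ref{l:degree} and \ref{l:basic}, with $Q = \emptyset$, now give
\begin{equation}\label{eq:clique}
a_{c_1} + \cdots + a_{c_b} \leq M \qquad \text{for all } \ba \in S_{\bi}(M\varpi_k).
\end{equation}
Thus $\Delta_{\bi}(\varpi_k) \subseteq \mathrm{QSTAB}(\Gamma)$, and each element of $S_{\bi}(\varpi_k)$ is the indicator vector of a stable set.

Conversely, let $A$ be a stable set. Its cells lie in distinct rows and columns, which define a minor $D_A$. We show by induction on $|A|$ that $\nu(D_A)$ is the indicator vector of $A$, the case $A = \emptyset$ being clear. Let $c = (p,q)$ be the first cell of $A$. Divide the other rows $p'$ of $A$ into sets $U_+$ and $U_-$, according as $(p',q)$ is later or earlier than $c$. Divide the other columns into $V_+$ and $V_-$ in the same way. By \eqref{eq:square}, the cells of $U_+ \times V_+$ are later than $c$, and hence adjacent to $c$, while the cells of $U_- \times V_-$ are earlier than $c$. Therefore $A \setminus \{c\}$ is the union of subsets $A' \subseteq U_+ \times V_-$ and $A'' \subseteq U_- \times V_+$.

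Set all variables earlier than $c$ equal to zero. Then the rows $U_-$ vanish outside $V_+$, and the row $p$ vanishes on $V_-$. So $D_A$ is congruent to $\pm x_c D_{A'} D_{A''}$ modulo these variables. By induction, the lowest monomial of this product is $\prod_{c' \in A} x_{c'}$. It is lower than every monomial involving a variable earlier than $c$, so it is the lowest monomial of $D_A$. This proves (1).

Suppose that $\Gamma$ is perfect, and let $\ba$ be a lattice point of $M \cdot \mathrm{QSTAB}(\Gamma)$. Replace each vertex $c$ by a clique of size $a_c$. The new graph is perfect by Lov\'asz's replication lemma \cite{Lov}, and its clique number is at most $M$. A coloring with $M$ colors expresses $\ba$ as a sum of $M$ indicator vectors of stable sets. This is the classical argument for $\mathrm{STAB} = \mathrm{QSTAB}$; see \cite{Chv}. Together with (1), \eqref{eq:additive} and \eqref{eq:clique}, it shows that the value semigroup is generated in degree one and consists of all lattice points in the dilations of $\mathrm{STAB}(\Gamma)$. The degeneration is then given by \cite[Theorem 1]{And}.
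\end{proof}

\begin{ex}
For $\bi_A$, we have $(p,q) \prec (p',q')$ if and only if $p > p'$, or $p = p'$ and $q > q'$. So $\Gamma_{\bi_A,k}$ is the comparability graph of a product of two chains, which is perfect. Its stable set polytope is Stanley's chain polytope \cite{Sta}, and \eqref{eq:clique} gives the Dyck path inequalities of \cite{FeFL1}.
\end{ex}

\begin{ex}
For $k = 2$, the vertices are covered by two cliques, namely the two rows. So $\Gamma_{\bi,2}$ is the complement of a bipartite graph, and it is perfect. Thus every reduced word gives a lattice polytope and a toric degeneration of $\mathrm{Gr}(2,n)$. For $\bi = \bi_{2,9}$ and $k = 12$, on the other hand, both inclusions in Theorem \ref{t:sandwich} (1) are strict by Corollary \ref{c:classical}.
\end{ex}

\begin{thebibliography}{FFGW}
\bibitem[And]{And} D. Anderson, Okounkov bodies and toric degenerations, Math. Ann. 356 (2013), 1183--1202.
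\bibitem[AGH]{AGH} O. Angel, V. Gorin, and A. E. Holroyd, A pattern theorem for random sorting networks, Electron. J. Probab. 17 (2012), no. 99.
\bibitem[Chv]{Chv} V. Chv\'atal, On certain polytopes associated with graphs, J. Combin. Theory Ser. B 18 (1975), 138--154.
\bibitem[FFGW]{FFGW} X. Fang, G. Fourier, L. G\"ottgens, and B. Wilop, Computing monomial bases in Lie theory using OSCAR, arXiv:2403.15018.
\bibitem[FaFL]{FaFL} X. Fang, G. Fourier, and P. Littelmann, Essential bases and toric degenerations arising from birational sequences, Adv. Math. 312 (2017), 107--149.
\bibitem[FeFL1]{FeFL1} E. Feigin, G. Fourier, and P. Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, Transform. Groups 16 (2011), 71--89.
\bibitem[FeFL2]{FeFL2} E. Feigin, G. Fourier, and P. Littelmann, Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations, Transform. Groups 22 (2017), 321--352.
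\bibitem[Fuj]{Fuj} N. Fujita, Newton--Okounkov polytopes of flag varieties and marked chain-order polytopes, arXiv:2104.09929.
\bibitem[FN]{FN} N. Fujita and S. Naito, Newton--Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases, Math. Z. 285 (2017), 325--352.
\bibitem[FO]{FO} N. Fujita and H. Oya, A comparison of Newton--Okounkov polytopes of Schubert varieties, J. Lond. Math. Soc. (2) 96 (2017), 201--227.
\bibitem[HK]{HK} M. Harada and K. Kaveh, Integrable systems, toric degenerations and Okounkov bodies, Invent. Math. 202 (2015), 927--985.
\bibitem[Hum]{Hum} J. E. Humphreys, Introduction to Lie Algebras and Representation Theory, Springer, 1972.
\bibitem[Jan]{Jan} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Kav]{Kav} K. Kaveh, Crystal bases and Newton--Okounkov bodies, Duke Math. J. 164 (2015), 2461--2506.
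\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. (2) 176 (2012), 925--978.
\bibitem[Kir]{Kir} V. Kiritchenko, Newton--Okounkov polytopes of flag varieties, Transform. Groups 22 (2017), 387--402.
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge Univ. Press, 1998.
\bibitem[KLM]{KLM} A. K\"uronya, V. Lozovanu, and C. Maclean, Convex bodies appearing as Okounkov bodies of divisors, Adv. Math. 229 (2012), 2622--2639.
\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 783--835.
\bibitem[Lov]{Lov} L. Lov\'asz, Normal hypergraphs and the perfect graph conjecture, Discrete Math. 2 (1972), 253--267.
\bibitem[Nag1]{Nag1} M. Nagata, On the 14-th problem of Hilbert, Amer. J. Math. 81 (1959), 766--772.
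\bibitem[Nag2]{Nag2} M. Nagata, On rational surfaces II, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 33 (1960), 271--293.
\bibitem[Oko]{Oko} A. Okounkov, Multiplicities and Newton polytopes, in Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser. 2, vol. 181, 1998, 231--244.
\bibitem[OAI]{OAI} OpenAI, Nagata's conjecture for plane curves, preprint, 2026, github.com/openai/math.
\bibitem[Sta]{Sta} R. P. Stanley, Two poset polytopes, Discrete Comput. Geom. 1 (1986), 9--23.
\bibitem[Tev]{Tev} J. Tevelev, On OpenAI's proof of the Nagata conjecture, arXiv:2610.30050.
\end{thebibliography}
\end{document}
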